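\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\mass}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kinetic Fokker--Planck stability by time reversal]
{Exponential stability for the kinetic Fokker--Planck equation by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Mischler and Mouhot.

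(1) Their theorem on changing the space in a semigroup decay estimate is derived from Duhamel's formula alone.

(2) Their decay estimates for the kinetic Fokker--Planck equation, in weighted Lebesgue and Sobolev norms and in the distance $W_1$, are proved without hypocoercivity and without hypoelliptic regularisation. Harris' theorem, applied to the underlying diffusion and to its time reversal, gives the exponents $1$ and $\infty$, and H\"older's inequality gives the others. For a confining potential we find exactly which stretched exponential weights are admissible. Part of the range originally stated has to be excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}

The theory of hypocoercivity \cite{HN,Vil,DMS} shows that solutions of the kinetic Fokker--Planck equation relax exponentially fast to the equilibrium $\mu$, in Hilbert spaces with weight $\mu^{-1/2}$. Continuing \cite{GMM}, Mischler and Mouhot \cite{MM} extended this to data with much heavier tails and to weaker norms. Their proof has four ingredients: a hypocoercive estimate, the dissipativity of a truncated operator in each target space, global hypoelliptic smoothing estimates, and an abstract theorem which combines these.

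We reprove both the abstract theorem and the decay estimates. The two proofs are independent of each other. Numbered references to \cite{MM} are to the arXiv version.

\subsection{The abstract result}

Let $E\subset\cE$ be Banach spaces, with continuous and dense embedding. Let $L$ and $\cL$ generate $C_0$-semigroups $S_L$ on $E$ and $S_\cL$ on $\cE$, with $\cL_{|E}=L$. We write $*$ for convolution in time. An operator is \emph{hypodissipative} if it is dissipative for some equivalent norm.

\begin{theo}[{\cite[Theorem 1.1]{MM}}]\label{th:abs}
Suppose that $\cL=\cA+\cB$ and $L=A+B$, where $A=\cA_{|E}$ and $B=\cB_{|E}$, and that for some $a\in\R$ and $n\ge1$:
\begin{itemize}
\item[(i)] $B-a$ and $\cB-a$ are hypodissipative on $E$ and $\cE$ respectively;
\item[(ii)] $A$ and $\cA$ are bounded on $E$ and $\cE$ respectively;
\item[(iii)] $\|(\cA S_\cB)^{(*n)}(t)\|_{\cE\to E}+\|(S_\cB\cA)^{(*n)}(t)\|_{\cE\to E}\lesssim e^{at}$.
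\end{itemize}
Let $\xi_1,\dots,\xi_k$ $(k\ge0)$ be distinct complex numbers with real parts greater than $a$. Then the following property holds for $(X,\Lambda)=(E,L)$ if and only if it holds for $(X,\Lambda)=(\cE,\cL)$. There are bounded finite rank projectors $\Pi_j$ on $X$, commuting with $\Lambda$, such that $\Lambda$ has spectrum $\{\xi_j\}$ on the range of $\Pi_j$ and
\[
\Big\|S_\Lambda(t)\Big(I-\sum_{j}\Pi_j\Big)\Big\|_{X\to X}\lesssim_{a'} e^{a't}\qquad\text{for every }a'>a .
\]
\end{theo}

\subsection{The PDE results}

We study the equation
\begin{equation}\label{eq:kfp}
\partial_tf=\cL f:=\nabla_v\cdot(\nabla_vf+f\nabla\Phi)-v\cdot\nabla_xf+\nabla\Psi\cdot\nabla_vf,\qquad v\in\R^d,
\end{equation}
with smooth potentials $\Phi(v)$ and $\Psi(x)$, in two settings. Here $\jv=(1+|v|^2)^{1/2}$.

\smallskip\noindent
\emph{(a) Flat confinement:} $x\in\T^d$, $\Psi=0$, and $\Phi=\jv^\gamma/\gamma+\mathrm{const}$ for large $|v|$, with $\gamma\ge1$.

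\smallskip\noindent
\emph{(b) Potential confinement:} $x\in\R^d$, $\Phi=|v|^2/2$, and $\Psi=\langle x\rangle^\beta/\beta+\mathrm{const}$ for large $|x|$, with $\beta\ge1$.

\smallskip
The equilibrium is the probability density $\mu$ proportional to $e^{-\Phi-\Psi}$. We denote the semigroup by $S_t$, the mass of $f$ by $\mass f$, and $\int\phi\,d\mu$ by $\mu(\phi)$. Throughout, $1\le p\le\infty$, $p'$ is the conjugate exponent, and $\|f\|_{L^p(m)}=\|mf\|_p$.

\begin{theo}\label{th:main}
In case (a) let $\cE=W^{\sigma,p}(m)$, with $\sigma\in\{-1,0,1\}$ and $m$ as in Section~\ref{s:flatmain}. In case (b) let $\cE=L^p(m)$, with $m$ as in Section~\ref{s:potmain}. There are constructive constants $C,\lambda>0$ such that
\begin{equation}\label{eq:main}
\|S_tf-\mass f\mu\|_\cE\le Ce^{-\lambda t}\|f\|_\cE\qquad(f\in\cE,\ t\ge0).
\end{equation}
In particular $\|S_tf-S_tg\|_\cE\le Ce^{-\lambda t}\|f-g\|_\cE$ when $\mass f=\mass g$. In case (a) with $\gamma\ge2$, any two probability measures $f,g$ with finite first moments satisfy
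\begin{equation}\label{eq:W1}
W_1(S_tf,S_tg)\le Ce^{-\lambda t}\,W_1(f,g).
\end{equation}
\end{theo}

The proof rests on one observation. Up to a reflection, $f/\mu$ solves the \emph{backward} equation of the diffusion associated with \eqref{eq:kfp}. Decay in $L^\infty(m)$ is therefore the conclusion of Harris' theorem for the Lyapunov function $1/(\mu m)$, just as decay in $L^1(m)$ is its conclusion for the Lyapunov function $m$. These two bounds give every $L^p(m)$, and no passage from one Lebesgue exponent to another is needed. On the torus, $\nabla_xf$ is itself a solution of zero mass, so it decays too. For $\nabla_vf$ the ordinary heat kernel in $v$ then suffices.

\begin{rem}[Scope]
Theorem~\ref{th:main} is \cite[Theorem 1.4]{MM}, whose precise form is given in Theorems 3.1 and 4.1 there. In case (b) that form concerns $\sigma=0$ only; the cases $\sigma=\pm1$ are left as an expectation in \cite[Remarks 4.2]{MM}, and we do not treat them. We cover all the spaces of those two theorems, with one necessary exception. For some slowly growing $\Psi$ and some stretched exponential weights, the estimate stated in \cite{MM} is false (Appendix~\ref{s:app}). We prove it for all the remaining ones. Our hypotheses on polynomial weights, and on $\gamma$ in \eqref{eq:W1}, are weaker than in \cite{MM}. Our rates are explicit but not sharp.
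\end{rem}

\begin{rem}[Earlier work]
Lyapunov functions with a correction in $x\cdot v$, and the resulting convergence in weighted total variation, go back to \cite{Wu,MSH}. The closest work to ours is that of Cao \cite{Cao}, who also starts from Harris' theorem. He uses hypoelliptic smoothing twice, first to verify the minorisation condition and then to pass from $L^1$ to $L^p$. Porretta and Redaelli \cite{PR} obtain weighted total variation and oscillation estimates from the maximum principle, for Lipschitz drifts. Wasserstein estimates by coupling are in \cite{DEH,EGZ}.

Our proof of Harris' theorem is that of Hairer and Mattingly \cite{HM}, and the change of measure in Lemma~\ref{l:coupling} is that of Guillin and Wang \cite{GW}. The reversal symmetry and Schur's test are classical. Geometric ergodicity implies an $L^2$ gap for reversible chains \cite{RR}, though not in general \cite{KM}, and Proposition~\ref{p:crit} is in that spirit. The differential inequalities of Section~\ref{s:sob} are versions of those in \cite[Section 3]{MM}. Iterated Duhamel formulas are the standard tool for Theorem~\ref{th:abs}, see \cite{GMM,MS,BDMMS}; our simplification there is to read the projectors off the same formulas, so that no resolvent appears.
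\end{rem}

\subsection{Plan}

Section~\ref{s:gen} contains the proof of Theorem~\ref{th:abs} and a criterion for decay in $L^p(m)$. Section~\ref{s:flat} treats case (a) and Section~\ref{s:pot} case (b). The appendix contains the counterexample.

\section{General principles for semigroup decay}\label{s:gen}

\subsection{Proof of Theorem~\ref{th:abs}}

The semigroups on $\cE$ restrict to those on $E$, so we write $S$ for both $S_\cL$ and $S_L$. Put
\[
K=(\cA S_\cB)^{(*n)},\qquad K'=(S_\cB\cA)^{(*n)},\qquad U=\sum_{i=0}^{n-1}S_\cB*(\cA S_\cB)^{(*i)} .
\]
Iterating the two forms of Duhamel's formula gives
\begin{equation}\label{eq:duh}
S=U+S*K=U+K'*S .
\end{equation}
By (i) and (ii), $\|U(t)\|\lesssim e^{a't}$ on both spaces, for every $a'>a$. Suppose the projectors are given on one of the spaces, and let $\Pi^\perp=I-\sum_j\Pi_j$. On the range of $\Pi_j$, $S(t)$ is a matrix exponential $e^{tL_j}$. Since $\Re\,\xi_j>a$, the product $e^{at}\|e^{-tL_j}\|$ decays exponentially.

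\smallskip\noindent\emph{Enlargement.}
Multiply the first identity in \eqref{eq:duh} on the left by $e^{-tL_j}\Pi_j$ and let $t\to\infty$. This gives, on $E$,
\[
\Pi_j=\int_0^\infty e^{-tL_j}\Pi_jK(t)\,dt .
\]
By (iii) the right side is bounded from $\cE$ to $E$. So $\Pi_j$ extends by density to a projector on $\cE$ which has the same range and commutes with $S$. The identity $S\Pi^\perp=\Pi^\perp U+(S\Pi^\perp)*K$ now gives the decay on $\cE$, because $K$ maps $\cE$ to $E$.

\smallskip\noindent\emph{Shrinkage.}
Multiply the second identity on the right by $e^{-tL_j}\Pi_j$ and let $t\to\infty$:
\[
\Pi_j=\int_0^\infty K'(t)e^{-tL_j}\Pi_j\,dt .
\]
So $\Pi_j$ is bounded from $\cE$ to $E$, and restricts to a projector on $E$ with the same range. The identity $S\Pi^\perp=U\Pi^\perp+K'*(S\Pi^\perp)$ gives the decay on $E$. \qed

\subsection{The diffusion and its time reversal}

We return to \eqref{eq:kfp}. Write $z=(x,v)$, $F(z)=\nabla\Phi(v)+\nabla\Psi(x)$ and $D=v\cdot\nabla_x-F\cdot\nabla_v$, so that
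\[
\cL^*=\Delta_v+D,\qquad \cL=\Delta_v-D+\Delta\Phi .
\]
The operator $\cL^*$ generates the diffusion $Z=(X,V)$ given by
\[
dX=V\,dt,\qquad dV=-F(Z)\,dt+\sqrt2\,dB .
\]
It does not explode, since $\cL^*(\Psi+|v|^2/2)$ is bounded above. Set $P_t\phi(z)=\Ex_z\phi(Z_t)$. Then $S_t$ is the transpose of $P_t$.

Let $\cP$ be the space of smooth functions all of whose derivatives grow at most polynomially. In case (a), and in case (b) when $\beta=2$, the Hessian of $\Phi$ is bounded below and that of $\Psi$ is bounded. The Jacobian of $z\mapsto Z_t$ is then bounded by $e^{Ct}$. The higher derivatives solve the same linear ODE, with sources that have all moments. Hence in these cases $P_t$ preserves $\cP$, locally uniformly in $t$, and for $\phi\in\cP$
\begin{equation}\label{eq:reg}
\partial_tP_t\phi=\cL^*P_t\phi=P_t\cL^*\phi,\qquad\|\nabla P_t\phi\|_\infty\le e^{Ct}\|\nabla\phi\|_\infty .
\end{equation}

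Let $R(x,v)=(-x,v)$ in case (a) and $R(x,v)=(x,-v)$ in case (b), and write $\check h=h\circ R$.

\begin{lem}\label{l:rev}
We have $\cL(\mu h)=\mu\,(\cL^*\check h)\circ R$, and the measure $\mu(dz)P_t(z,dz')$ is invariant under $(z,z')\mapsto(Rz',Rz)$. In particular $S_t(\mu h)=\mu\,(P_t\check h)\circ R$ and $S_t\mu=\mu$.
\end{lem}

\begin{proof}
The operator $\cL^*$ is the sum of $\Delta_v-\nabla\Phi\cdot\nabla_v$, which is symmetric in $L^2(\mu)$, and of $v\cdot\nabla_x-\nabla\Psi\cdot\nabla_v$, which is antisymmetric. The reflection preserves $\mu$ and the first part, and changes the sign of the second. This proves the first claim.

Let $h,\phi\in C_c^\infty$. Whenever \eqref{eq:reg} applies, it follows that $\int((P_\tau\check h)\circ R)\,P_{t-\tau}\phi\,d\mu$ is independent of $\tau\in[0,t]$. Thus $\int hP_t\phi\,d\mu=\int\check\phi\,P_t\check h\,d\mu$, which is the second claim. In case (b), apply this to a potential equal to $\Psi$ for $|x|\le n$ and quadratic at infinity, and let $n\to\infty$, using non-explosion.
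\end{proof}

\subsection{Harris' theorem}

Given $z$, $z'$ and $T>0$, let $\xi$ be the cubic polynomial such that $\zeta=(\xi,\dot\xi)$ satisfies $\zeta(0)=z'-z$ and $\zeta(T)=0$. (On the torus, take representatives in the unit cube.) Start $Z$ at $z$ and put
\[
\sqrt2\,w_t=\ddot\xi(t)+F(Z_t+\zeta(t))-F(Z_t).
\]

\begin{lem}\label{l:coupling}
Let $\tau\le T$ be a stopping time with $\int_0^\tau|w|^2dt\le N$, a constant. There are random variables $G>0$ and $Z'$ such that $Z'=Z_T$ on $\{\tau=T\}$ and, for bounded $\phi$,
\[
P_T\phi(z')=\Ex[G\phi(Z')],\qquad \Ex\, G^2\le e^N,\qquad\Ex\, G^{-1}\le e^N .
\]
\end{lem}

\begin{proof}
Let $G=\exp(-\int_0^\tau w\cdot dB-\frac12\int_0^\tau|w|^2dt)$. Both $G^2$ and $G^{-1}$ are at most $e^N$ times an exponential martingale. By Girsanov's theorem, $B_t+\int_0^{t\wedge\tau}w$ is a Brownian motion under the probability with density $G$. The solution driven by it and started at $z'$ equals $Z+\zeta$ up to time $\tau$. Let $Z'$ be its value at time $T$.
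\end{proof}

A \emph{Lyapunov function} is a smooth $W>0$ which tends to infinity at infinity and satisfies $\cL^*W\le-aW$ outside a compact set, for some $a>0$.

\begin{lem}\label{l:harris}
For every Lyapunov function $W$ we have $\mu(W)<\infty$, and there are $C,\lambda>0$ such that
\[
\int W(z')\,|P_t(z,dz')-\mu(dz')|\le Ce^{-\lambda t}W(z).
\]
\end{lem}

\begin{proof}
We may assume that $W\ge1$ and $\cL^*W\le-aW+ab$ with $b>0$. By It\^o's formula, $W(Z_t)-abt$ is a supermartingale and $P_tW\le e^{-at}W+b$. Integrating the truncations of the last inequality against $\mu$ and letting $t\to\infty$ gives $\mu(W)\le b$. Set $\theta=e^{-a}$ and $r=4b/(1-\theta)$.

\smallskip\noindent\emph{Step 1. Overlap.}
Let $z,z'\in\{W\le r\}$. By the maximal inequality there is a fixed compact set in which $Z$ stays up to time $1$ with probability at least $3/4$. Apply Lemma~\ref{l:coupling} with $T=1$, stopping at the exit from this set; $N$ is uniform in $z,z'$. With $\delta=e^{-N}/4$, Markov's inequality shows that $G<\delta$ has probability at most $1/4$. So $Z'=Z_1$ and $G\ge\delta$ with probability at least $1/2$. For $0\le\phi\le1$ we obtain
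\[
P_1\phi(z)-P_1\phi(z')=\Ex[\phi(Z_1)-G\phi(Z')]\le1-\alpha,\qquad\alpha:=\delta/2 .
\]

\smallskip\noindent\emph{Step 2. Contraction.}
Let $\eps=\alpha/(2b)$, write $\Sigma=W(z)+W(z')$, and define
\[
[\phi]=\sup_{z,z'}\frac{|\phi(z)-\phi(z')|}{2+\eps\Sigma}.
\]
If $[\phi]\le1$, then $\sup(\phi-1-\eps W)\le\inf(\phi+1+\eps W)$, so $|\phi|\le1+\eps W$ after subtracting a constant. Split $\phi$ into a part bounded by $1$ and a part bounded by $\eps W$. Then
\[
|P_1\phi(z)-P_1\phi(z')|\le2-2\alpha\mathbf 1_{\Sigma\le r}+\eps(\theta\Sigma+2b).
\]
The right side is at most $2-\alpha+\eps\theta\Sigma$ if $\Sigma\le r$, and at most $2+\eps\frac{1+\theta}2\Sigma$ if $\Sigma>r$. In both cases it is at most $e^{-\lambda}(2+\eps\Sigma)$, for some fixed $\lambda>0$. Thus $[P_1\phi]\le e^{-\lambda}[\phi]$. Iterating, and using $P_tW\lesssim W$ for the remaining time, we get $[P_t\phi]\lesssim e^{-\lambda t}$ whenever $|\phi|\le W$. Integrating $P_t\phi(z)-P_t\phi(z')$ against $\mu(dz')$ concludes the proof.
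\end{proof}

\subsection{A criterion for decay in $L^p(m)$}

For a smooth weight $m=e^\ell$, put
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_1[m]&:=m^{-1}\cL^*m=D\ell+|\nabla_v\ell|^2+\Delta_v\ell,\\
\psi_\infty[m]&:=m\,\cL(m^{-1})=D\ell+|\nabla_v\ell|^2-\Delta_v\ell+\Delta\Phi .
\end{aligned}
\end{equation}

\begin{prop}\label{p:crit}
Suppose that, at infinity,
\[
m_1\to\infty,\quad \mu m_\infty\to0,\quad\limsup\psi_1[m_1]<0,\quad\limsup\psi_\infty[m_\infty]<0 .
\]
If $m$ is comparable to $m_1^{1/p}m_\infty^{1/p'}$, then
\begin{equation}\label{eq:bil}
\Big|\int f\,P_t\phi\,dz-\mass f\,\mu(\phi)\Big|\le Ce^{-\lambda t}\|mf\|_p\,\|\phi/m\|_{p'} .
\end{equation}
In particular \eqref{eq:main} holds in $L^p(m)$.
\end{prop}

\begin{proof}
Let $\widetilde W=1/(\mu m_\infty)$. By Lemma~\ref{l:rev}, both $m_1$ and $\widetilde W\circ R$ are Lyapunov functions. So $\mu m_1$ and $1/m_\infty$ are integrable, whence $\mu\in L^p(m)\subset L^1$. Consider the positive measure
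\[
\nu(dz,dz')=\mu(dz)\,|P_t(z,dz')-\mu(dz')|
\]
and the kernels
\[
k_i(z,z')=\frac{m_i(z')}{\mu(z)\,m_i(z)},\qquad i\in\{1,\infty\}.
\]
By Lemma~\ref{l:harris} for $m_1$, the $z$-marginal of $k_1\nu$ is at most $Ce^{-\lambda t}dz$. The measure $\nu$ is invariant under $(z,z')\mapsto(Rz',Rz)$, and $k_\infty=\widetilde W(z)m_\infty(z')$. So Lemma~\ref{l:harris} for $\widetilde W\circ R$ shows that the $z'$-marginal of $k_\infty\nu$ is at most
\[
Ce^{-\lambda t}\,\widetilde W(z')\mu(z')m_\infty(z')\,dz'=Ce^{-\lambda t}dz' .
\]
The left side of \eqref{eq:bil} is bounded by
\[
\iint\frac{|f(z)|}{\mu(z)}|\phi(z')|\,d\nu\lesssim\iint|mf|(z)\,k_1^{1/p}\;|\phi/m|(z')\,k_\infty^{1/p'}\,d\nu ,
\]
and H\"older's inequality gives the result.
\end{proof}

\section{The equation with flat confinement}\label{s:flat}

\subsection{Main result}\label{s:flatmain}

The norm of $W^{1,p}(m)$ is $\|mf\|_p+\|m\nabla f\|_p$. As in \cite{MM}, the norm of $W^{-1,p}(m)$ is dual to $\phi\mapsto\|\phi/m\|_{W^{1,p'}}$. We allow the following weights.

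\smallskip\noindent\emph{Polynomial weights:} $m=\jv^k$, with $\gamma\ge2$ and
\[
k>\frac{d+\gamma-2}{p'}+(\gamma-1)\max(\sigma,0).
\]
For these weights we set $s=0$.

\smallskip\noindent\emph{Stretched exponential weights:} $m=e^{\kappa\jv^s}$, with $\kappa,s>0$ and $2-\gamma\le s\le\gamma$, and with $\kappa<1/\gamma$ if $s=\gamma$.

\begin{theo}\label{th:flat}
For these weights, \eqref{eq:main} holds in $W^{\sigma,p}(m)$. Moreover \eqref{eq:W1} holds for every $\gamma\ge2$.
\end{theo}

In \cite{MM} the last term in the condition on $k$ is $|\sigma|(1+\sqrt d(\gamma-2))$, and \eqref{eq:W1} is restricted to $\gamma<2+1/(d-1)$.

\subsection{Lebesgue spaces}

Let $\ell=\log m$ and $\varpi=\jv^{\gamma+s-2}\ge1$. Define
\[
\psi:=\frac{\psi_1[m]}p+\frac{\psi_\infty[m]}{p'}=|\nabla\ell|^2-\nabla\Phi\cdot\nabla\ell+\frac{\Delta\Phi}{p'}+\Big(\frac2p-1\Big)\Delta\ell .
\]
We have $\Delta\Phi=(d+\gamma-2+o(1))\jv^{\gamma-2}$ and $\nabla^i\ell=O(\jv^{s-i})$ for $i\ge1$. Hence, as $|v|\to\infty$,
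\begin{equation}\label{eq:asym}
\frac\psi\varpi\to-\theta<0,\qquad
\theta=\begin{cases}k-(d+\gamma-2)/p'&\text{if }s=0,\\ \kappa s&\text{if }0<s<\gamma,\\ \kappa\gamma(1-\kappa\gamma)&\text{if }s=\gamma .\end{cases}
\end{equation}
Take $m_1=m_\infty=m$ if $s>0$, and $m_1=\jv^\theta$, $m_\infty=\jv^{\theta+d+\gamma-2}$ if $s=0$. By \eqref{eq:asym} with $p=1$ and $p=\infty$, both $\psi_1[m_1]/\varpi$ and $\psi_\infty[m_\infty]/\varpi$ tend to $-\theta$. Proposition~\ref{p:crit} applies and settles the case $\sigma=0$.

\subsection{Sobolev spaces}\label{s:sob}

The next lemma says that once $u$ and $\nabla_xu$ decay, dissipativity of $\nabla_vu$ for large velocities is enough. For a ball $B\subset\R^d$, let $\|\cdot\|_B$ be the norm of $L^q(\T^d\times B)$, where $1\le q\le\infty$. Differential inequalities are understood in integrated form.

\begin{lem}\label{l:grad}
Let $u$ be a smooth solution of
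\[
\partial_tu=\Delta_vu+b(v)\cdot\nabla_vu+c(v)u\pm v\cdot\nabla_xu
\]
with smooth coefficients. Let $y_0,y_1\ge0$ be locally bounded functions of time such that, for every ball $B$,
\[
\|u\|_B+\|\nabla_xu\|_B\lesssim_By_0,\qquad\|\nabla_vu\|_B\lesssim_By_0+y_1 .
\]
Assume that $y_0(t)\le Ae^{-\lambda t}$ and that, for some ball $B$,
\begin{equation}\label{eq:LY}
\dot y_1\le-ay_1+M\big(y_0+\|\nabla_vu\|_B\big).
\end{equation}
Then $y_1(t)\lesssim e^{-\lambda't}(y_1(0)+A)$ for every $0<\lambda'<\min(a,\lambda)$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d_v)$ equal $1$ on $B$, and let $\Lambda\ge1+2\lambda'$. The $L^q$ norm of $(\partial_t-\Delta_v+\Lambda)(\chi u)$ is at most $C(\Lambda y_0+y_1)$. Since $\|\nabla_ve^{t\Delta_v}\|_{L^q\to L^q}\lesssim t^{-1/2}$, Duhamel's formula gives
\[
\|\nabla_vu(t)\|_B\lesssim e^{-\Lambda t}(y_1(0)+A)+\int_0^t\frac{e^{-\Lambda(t-\tau)}}{\sqrt{t-\tau}}(\Lambda y_0+y_1)(\tau)\,d\tau .
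\]
Let $Y=\sup_{t\le T}e^{\lambda't}y_1(t)$. For $t\le T$ we obtain
\[
e^{\lambda't}\|\nabla_vu(t)\|_B\lesssim y_1(0)+\Lambda^{1/2}A+\Lambda^{-1/2}Y .
\]
By \eqref{eq:LY}, $Y$ obeys the same bound. The constants do not depend on $\Lambda$ or $T$, so a large $\Lambda$ absorbs the last term.
\end{proof}

We treat $\sigma=1$ and $\sigma=-1$ together. For $f,\phi\in C_c^\infty$, define
\[
\begin{array}{llll}
\sigma=1:&u=m\,(S_tf-\mass f\mu),&g=m\nabla_v(u/m),&q=p;\\[1mm]
\sigma=-1:&u=(P_t\phi-\mu(\phi))/m,&g=\nabla_vu,&q=p'.
\end{array}
\]
Let $U=(u,g)$, $y_1=\|U\|_q$ and $y_0=\|u\|_q+\|\nabla_xu\|_q$. We must show that $y_0+y_1$ decays.

\smallskip\noindent\emph{Step 1. Derivatives in $x$.}
The operator $\nabla_x$ commutes with $S_t$ and $P_t$, and $\mass{\nabla_xf}=\mu(\nabla_x\phi)=0$. Hence \eqref{eq:bil} gives $y_0(t)\lesssim e^{-\lambda t}y_0(0)$.

\smallskip\noindent\emph{Step 2. Derivatives in $v$.}
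Put $b=\sigma(\nabla\Phi-2\nabla\ell)$ and $\cM=\Delta_v+b\cdot\nabla_v-\sigma v\cdot\nabla_x$. Then
\[
\partial_tu=\cM u+cu,\qquad\partial_tg=\cM g+cg+Jg+u\,\eta-\sigma\nabla_xu,
\]
where
\[
(c,J,\eta)=\begin{cases}(\psi_\infty[m],\ \nabla^2\Phi,\ \nabla\Delta\Phi)&\text{if }\sigma=1,\\(\psi_1[m],\ 2\nabla^2\ell-\nabla^2\Phi,\ \nabla\psi_1[m])&\text{if }\sigma=-1 .\end{cases}
\]
In both cases $c-q^{-1}\operatorname{div}b=\psi$ and $\eta=O(\varpi/\jv)$.

Let $j$ be the positive part of the largest eigenvalue of $J$. For large $v$ we have $0\le\nabla^2\Phi\le\max(1,\gamma-1)\jv^{\gamma-2}$. So $j\le(\gamma-1)\varpi$ there if $\sigma=1$ and $s=0$, while $j=o(\varpi)$ in all other cases. By \eqref{eq:asym} and the condition on $k$, there are $a,M>0$ and a ball $B$ such that
\begin{equation}\label{eq:diss}
\psi+j+|\eta|\le-a+M\mathbf 1_B .
\end{equation}
For $q<\infty$, the convexity of $U\mapsto|U|^q$ gives, in the sense of distributions,
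\[
\partial_t|U|^q\le\cM|U|^q+q\,(c+j+|\eta|)|U|^q+q\,|\nabla_xu|\,|U|^{q-1}.
\]
Integrating, and using \eqref{eq:diss} and H\"older's inequality, we find
\[
\dot y_1\le-ay_1+M\|U\|_B+y_0 .
\]
For $q=\infty$ we have $c=\psi$, and the same bound follows from the maximum principle. This is \eqref{eq:LY}, and Lemma~\ref{l:grad} gives the decay of $y_1$.

There is no contribution from infinity in this computation. If $\sigma=1$, then $S_tf\in\mu\cP$ by Lemma~\ref{l:rev}, so $U$ decays faster than any power. If $\sigma=-1$, then $|U|\lesssim(1+|\nabla\ell|)/m$ by \eqref{eq:reg}. In both cases, locally uniformly in time, $U\to0$ at infinity and, if $q<\infty$, $\int\varpi|U|^q<\infty$. (For $s=0$ and $\sigma=-1$ this uses $kp'>d+\gamma-2$.) Since $|b|\lesssim\jv\varpi$, the errors caused by a cut-off in $v$ vanish in the limit.

\smallskip\noindent\emph{Step 3. Conclusion.}
For $C_c^\infty$ data we have proved \eqref{eq:main} in $W^{1,p}(m)$, and also
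\[
\|(P_t\phi-\mu(\phi))/m\|_{W^{1,p'}}\lesssim e^{-\lambda't}\|\phi/m\|_{W^{1,p'}} .
\]
For $q<\infty$, both estimates extend by density. For $q=\infty$, truncation and mollification give approximations which are bounded in norm and converge pointwise. The estimates then extend by dominated convergence, because $1/m\in L^1$ when $p=\infty$, and $P_tm$ and $\mu(m)$ are finite when $p=1$. The transpose of the second estimate is \eqref{eq:main} in $W^{-1,p}(m)$.

\subsection{Wasserstein distance}

Let $\gamma\ge2$, so that $\jv$ is a Lyapunov function. By Kantorovich--Rubinstein duality and approximation, it suffices to show that $\|\nabla P_t\phi\|_\infty\lesssim e^{-\lambda t}$ for $\phi\in C_c^\infty$ with $\|\nabla\phi\|_\infty\le1$. Put
\[
u=P_t\phi-\mu(\phi),\qquad y_0=\|u/\jv\|_\infty+\|\nabla_xu\|_\infty,\qquad y_1=\|\nabla_vu\|_\infty .
\]
The gradient $g=\nabla_vu$ is bounded and solves $\partial_tg=\cL^*g-\nabla^2\Phi\,g+\nabla_xu$, and $\nabla^2\Phi\ge I$ outside a ball. It\^o's formula for $(\eps^2+|g|^2)^{1/2}$, with $\eps\to0$, gives \eqref{eq:LY} with $q=\infty$ and $a=1$. By Lemma~\ref{l:grad} it remains to prove that $y_0$ decays. Its first term does so by Lemma~\ref{l:harris}, since $|\phi-\phi(0)|\lesssim\jv$.

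For the second term, consider the bounded functions $h$ whose average in $x$ vanishes for every $v$. This class contains $\partial_{x_i}\phi$ and is preserved by $P_t$. So it is enough to find $T$ such that $\|P_Th\|_\infty\le1/2$ for all such $h$ with $\|h\|_\infty\le1$.

If $\gamma>2$, Jensen's inequality shows that $n(t)=P_t\jv$ satisfies $\dot n\le C-cn^{\gamma-1}$ with $c>0$. Hence $P_1\jv$ is bounded. As $\mu(h)=0$, Lemma~\ref{l:harris} gives $|P_Th|\lesssim e^{-\lambda T}P_1\jv\lesssim e^{-\lambda T}$.

If $\gamma=2$, apply Lemma~\ref{l:coupling} to $(x,v)$ and $(x',v)$, with $T\ge1$. Here $|\dot\xi|+|\ddot\xi|\lesssim1/T$ and $\nabla\Phi$ is Lipschitz, so we may take $\tau=T$ and $N=C/T$. Then
\[
|P_Th(x,v)-P_Th(x',v)|\le\Ex|1-G|\le(e^{C/T}-1)^{1/2},
\]
and we average over $x'$.

In both cases a large $T$ works. This completes the proof of Theorem~\ref{th:flat}. \qed

\begin{rem}[Rates]
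In \cite[Theorem 3.1]{MM} the bound is $e^{at}$ for $a>\max\{a_\sigma(p,m),-\lambda\}$, where $a_\sigma(p,m)$ is an explicit abscissa and $\lambda>0$ may depend on the space. Theorem~\ref{th:flat} contains this statement. One may even take for $\lambda$ the rate $\lambda_*$ of Lemma~\ref{l:harris} for one fixed Lyapunov function.

Indeed, let $\cL^*W\le(\chi-a)W$, with $\chi\ge0$ bounded and compactly supported. The semigroup $Q$ of the process killed at rate $\chi$ satisfies $Q_tW\le e^{-at}W$. With $\Pi^\perp\phi=\phi-\mu(\phi)$, the two Duhamel formulas give
\[
P\Pi^\perp=Q\Pi^\perp+Q*\chi\Pi^\perp Q+Q*(\chi P\Pi^\perp\chi)*Q .
\]
In the norm $\sup|\phi|/W$, the operator $\chi P_t\Pi^\perp\chi$ is $O(e^{-\lambda_*t})$. So Lemma~\ref{l:harris} holds for $W$ with any rate below $\min(a,\lambda_*)$. Finally, the upper limits at infinity of $\psi_1[m_1]$, of $\psi_\infty[m_\infty]$ and of the left side of \eqref{eq:diss} are all at most $a_\sigma(p,m)$.
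\end{rem}

\section{The equation with potential confinement}\label{s:pot}

\subsection{Main result}\label{s:potmain}

Normalise $\Psi\ge0$ and let $H=1+\Psi+|v|^2/2$. Another normalisation gives comparable weights. To each weight $m$ we attach a number $\omega(m)$.

\smallskip\noindent\emph{Polynomial weights:} for $\beta\ge2$ and $m=H^k$ with $k>0$, let $\omega(m)=2\beta k/(\beta+2)$.

\smallskip\noindent\emph{Stretched exponential weights:} for $\beta\ge1$ and $m=e^{\kappa H^s}$ with $\kappa>0$ and $0<s<1$, let
\[
\omega(m)=\lim_{|x|\to\infty}\kappa s\,\Psi^{s-1}|\nabla\Psi|^2=\begin{cases}\infty&\text{if }\beta(1+s)>2,\\ \kappa s\beta^{1-s}&\text{if }\beta(1+s)=2,\\0&\text{if }\beta(1+s)<2 .\end{cases}
\]
The weights allowed in Theorem~\ref{th:main} are those with $\omega(m)>d/p'$.

\begin{theo}\label{th:pot}
If $\omega(m)>d/p'$, then \eqref{eq:main} holds in $L^p(m)$. For stretched exponential weights this condition is also necessary.
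\end{theo}

Every $k>d/p'$ is allowed, whereas \cite{MM} requires $k$ to exceed a larger threshold. Stretched exponential weights are stated there without restriction, but the multiplier $1+x\cdot v/(2H_\alpha)$ used in the proof is unbounded when $\beta<2$.

\subsection{Lyapunov functions}

\begin{lem}\label{l:lyap}
Let $0<c<\omega(m)$. There is a smooth $\ell$ such that $\ell-\log m$ is bounded and, as $H\to\infty$,
\[
\Delta_v\ell\to0,\qquad\limsup\,(D\ell+|\nabla_v\ell|^2)\le-c .
\]
\end{lem}

\begin{proof}
It suffices to define $\ell$ for large $H$. All asymptotics refer to $H\to\infty$. We use
\[
DH=-|v|^2,\qquad D(x\cdot v)=|v|^2-\beta\Psi-x\cdot v+o(H).
\]

\smallskip\noindent\emph{Step 1. Polynomial weights.}
Let $Q=H+\frac2{\beta+2}\,x\cdot v$. If $\beta=2$ then $|x\cdot v|\le H+O(1)$, and if $\beta>2$ then $x\cdot v=o(H)$. In both cases $Q$ is comparable to $H$ and
\[
DQ=-\frac{2\beta}{\beta+2}H-\frac2{\beta+2}\,x\cdot v+o(H)=-\Big(\frac{2\beta}{\beta+2}+o(1)\Big)Q .
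\]
Since $\nabla_vQ=O(H^{1/2})$ and $\Delta_vQ=d$, we may take $\ell=k\log Q$.

\smallskip\noindent\emph{Step 2. Stretched exponential weights.}
Here $\beta>1$, because $\omega(m)>0$. Choose a smooth $\rho:\R\to\R$ such that $\rho'$ has compact support, $0\le\rho'\le1$, and $\rho'=1$ on $[-1,1]$. Set
\[
\ell=\kappa H^s+2c\,\rho(y),\qquad y=\frac{x\cdot v}{\beta H},\qquad\Gamma=\kappa sH^{s-1}|v|^2 .
\]
Note that $|x|=o(H)$ and $|v|^2/H=o(1)\Gamma$. Where $y$ is bounded, we therefore have $\nabla_vy\to0$, $\Delta_vy\to0$ and $Dy=-1-y+o(1+\Gamma)$. It follows that $\Delta_v\ell\to0$, that $|\nabla_v\ell|^2=o(1+\Gamma)$, and that
\[
D\ell+|\nabla_v\ell|^2=-\Gamma-2c\,\rho'(y)(1+y)+o(1+\Gamma).
\]
From $|x|\,|v|\ge\beta H|y|$ and $|x|\le(1+o(1))(\beta H)^{1/\beta}$ we get
\[
\Gamma\ge(1-o(1))\,\kappa s\beta^{2-2/\beta}H^{1+s-2/\beta}\,y^2,
\]
and the coefficient of $y^2$ tends to $\omega(m)>c$. Hence
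\[
D\ell+|\nabla_v\ell|^2\le-c\,\big[y^2+2\rho'(y)(1+y)\big]+o(1).
\]
The bracket equals $\rho'(y)\big((1+y)^2+1\big)+(1-\rho'(y))y^2$, which is at least $1$.
\end{proof}

\subsection{End of the proof}

Write $\omega=\omega(m)>d/p'$, and put
\[
\theta_1=1-\frac d{p'\omega},\qquad\theta_\infty=\theta_1+\frac d\omega,
\]
both equal to $1$ if $\omega=\infty$. Then $\theta_1/p+\theta_\infty/p'=1$. Since $\omega(m^\theta)=\theta\omega$, we have $\omega(m^{\theta_1})>0$ and $\omega(m^{\theta_\infty})>d$. Let $m_1$ and $m_\infty$ be the weights $e^\ell$ which Lemma~\ref{l:lyap} provides for $m^{\theta_1}$ with some $c>0$, and for $m^{\theta_\infty}$ with some $c>d$. By \eqref{eq:psi} and $\Delta\Phi=d$, they satisfy the hypotheses of Proposition~\ref{p:crit}. This proves \eqref{eq:main}, and with it Theorem~\ref{th:main}. The necessity statement is proved below. \qed

\appendix

\section{Failure of decay for slowly growing potentials}\label{s:app}

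Let $m=e^{\kappa H^s}$ and suppose that $\omega=\omega(m)$ is finite, so that $\beta<2$. We show that the norm of $S_t$ on the functions of zero mass in $L^p(m)$ is at least $c\,e^{(d/p'-\omega)t}$, with $c>0$ independent of $t$. This rules out \eqref{eq:main} when $\omega\le d/p'$.

Fix $t$ and let $|x_0|\to\infty$. Terms $o(\cdot)$ refer to this limit, and the constants in $O(\cdot)$ do not depend on $t$. Put $F_0=\nabla\Psi(x_0)$ and $r=\Psi(x_0)^{(1-s)/2}$. Then
\[
r\to\infty,\qquad r=o(|x_0|),\qquad\kappa s|F_0|^2/r^2\to\omega .
\]
Define
\begin{align*}
A&=\{|x-x_0|\le r,\ |v+F_0|\le r\},\\
A'&=\{|x-x_0+tF_0|\le3r,\ |v+F_0|\le2e^{-t}r\},
\end{align*}
so that $|A'|=6^de^{-dt}|A|$.

Since $\nabla^2\Psi\to0$ at infinity, $\nabla\Psi=F_0+o(r)$ within any fixed multiple of $r$ from $x_0$. The noise on $[0,t]$ is $o(r)$ in probability. So, uniformly for $(x,v)\in A$ and with probability tending to $1$,
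\begin{align*}
V_t+F_0&=e^{-t}(v+F_0)+o(r),\\
X_t&=x-tF_0+(1-e^{-t})(v+F_0)+o(r).
\end{align*}
Hence $\int_{A'}S_t\mathbf 1_A\ge|A|/2$ for large $|x_0|$.

On $A\cup A'$, Taylor's formula gives
\[
\log m-\kappa\Psi(x_0)^s=\kappa s\,r^{-2}\big(F_0\cdot(x-x_0)+|v|^2/2\big)+o(1).
\]
This is $O(1)$ on $A$ and $-\omega t+O(1)$ on $A'$. By H\"older's inequality,
\[
\|S_t\mathbf 1_A\|_{L^p(m)}\ge\tfrac12|A|\,|A'|^{-1/p'}\inf_{A'}m\gtrsim e^{(d/p'-\omega)t}\,\|\mathbf 1_A\|_{L^p(m)} .
\]
Finally $|A|=o(\|\mathbf 1_A\|_{L^p(m)})$, because $|A|$ grows only polynomially in $|x_0|$. The same lower bound therefore holds for $\mathbf 1_A-|A|\mu$, which has zero mass. \qed

\end{document}
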